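\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assN}{Assumption (N)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Short proofs of boundedness and unboundedness for\\ nonautonomous degenerate logistic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Arrieta, Molina-Rodr\'iguez and Santos proved three theorems on the parabolic logistic equation whose nonlinearity vanishes on a moving set $K(t)$. Solutions are bounded if $K(t)$ is small, bounded if $K(t)$ jumps, and unbounded if $K(t)$ is large and moves slowly. We give a short direct proof of each. The first two follow from one differential inequality apiece, and the third from two comparisons with the linear equation. The proofs need fewer hypotheses than the original ones. In particular, boundedness for small $K(t)$ requires no condition on how the set moves.
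\par}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t-\Delta u=\lambda u-n(t,x)|u|^{\rho-1}u, & x\in\Omega,\ t>t_0,\\
u=0, & x\in\partial\Omega,\ t>t_0,\\
u(t_0,x)=u_0(x)\geq0, & x\in\Omega,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, with $\rho>1$, $\lambda\in\R$ and $0\leq n\in L^\infty(\R\times\Omega)$. The equation is linear on
\[
K(t)=\{x\in\overline\Omega:\ n(t,x)=0\},
\]
a compact and possibly empty set. If $u$ is a population density, then $K(t)$ is a sanctuary in which crowding does not limit growth.

For $n$ independent of time, Arrieta, Pardo and Rodr\'iguez-Bernal \cite{APR} showed that the threshold between bounded and unbounded solutions is $\lambda=\lambda_0(K)$. Here $\lambda_0(K)$ is the limit, as $\delta\to0$, of the first Dirichlet eigenvalue of the $\delta$-neighbourhood of $K$. For $n$ periodic in time, the existence of positive periodic solutions is decided by periodic-parabolic eigenvalues; see Du and Peng \cite{DP}, Daners and Thornett \cite{DT}, Aleja, Ant\'on and L\'opez-G\'omez \cite{AAL}, and Daners and Zeaiter \cite{DZ}.

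General time dependence was treated by Arrieta, Molina-Rodr\'iguez and Santos \cite{AMS}. Their main results are two boundedness theorems, \cite[Theorems 5.7 and 5.11]{AMS}, and an unboundedness theorem, \cite[Theorem 6.1]{AMS}. We know of no earlier proofs of these besides theirs. Here we prove all three, without using any result of \cite{AMS} or of the papers above.

\medskip
The boundedness proofs in \cite{AMS} start from the solution of a semilinear elliptic problem with infinite boundary values. It yields pointwise bounds away from $K(t)$, which serve as boundary data for a sequence of linear problems on frozen neighbourhoods of $K(t)$. The resulting estimates are then joined across the time intervals. We work instead in the whole of $\Omega$, with a cutoff function that varies only where $n$ is bounded below. The error caused by the cutoff is quadratic in $u$, so the logistic term absorbs it. No auxiliary problem has to be solved.

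The tools for this are classical. For small sanctuaries we use a form of the IMS localization formula \cite[Section 3.1]{CFKS}. It allows us to apply Poincar\'e's inequality at each instant, as Allwright \cite[Theorem 1]{All} does for the linear Dirichlet problem on a moving domain; see also \cite{CR}. For jumps we test with a high power of a cutoff, a device found in Baras and Pierre \cite{BP} and Brezis \cite{Br}.

\medskip
The unboundedness proof in \cite{AMS} expands a linear solution in eigenfunctions and controls the tail in $L^\infty$ through the spectral gap and a Sobolev embedding. This handles one initial datum, and a separate argument based on the Hopf lemma extends the conclusion to the others. We take the first eigenfunction of a slightly smaller domain. After one unit of time any solution lies above a definite multiple of it, because the heat kernel has a positive minimum on compact sets. There is then no tail to estimate, and all initial data are treated together. Lower bounds by the Dirichlet heat kernel of a cylinder where $n=0$ were used for the periodic problem in \cite[Section 3]{DT}. The plan of gaining a fixed factor on each time interval is that of \cite{AMS}.

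\medskip
The paper is arranged as follows. Section \ref{sec:pre} fixes notation and recalls standard facts.

Section \ref{sec:bound} contains the boundedness theorems. Theorem \ref{small} treats small sanctuaries; its hypothesis concerns each $K(t)$ separately, where \cite{AMS} needs unions over time windows. Theorem \ref{jump} treats jumps.

Section \ref{sec:unbound} contains the unboundedness result, Theorem \ref{grow}, with an exponential rate and with no smoothness of the sets. These sets are connected, as they are in the proof given in \cite{AMS}, and Example \ref{ex} shows that this cannot be dropped.

\section{Preliminaries}\label{sec:pre}

\subsection{Solutions, positivity and comparison}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|G|$ for Lebesgue measure. For a bounded open set $G$, let
\begin{equation}\label{ray}
\lambda_1(G)=\inf\Big\{\int_G|\nabla v|^2:\ v\in C_c^\infty(G),\ \int_Gv^2=1\Big\},\qquad \lambda_1(\emptyset)=\infty.
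\end{equation}
If $G$ is smooth and connected, its Dirichlet heat kernel $p_G$ is continuous and satisfies (see \cite{Da})
\begin{equation}\label{kernel}
0<p_G(t,x,y)\leq(4\pi t)^{-N/2}e^{-|x-y|^2/4t},\qquad t>0,\quad x,y\in G.
\end{equation}

As in \cite{AMS}, we take $0\leq u_0\in L^q(\Omega)$ with $\max\{N\rho/2,\rho\}<q<\infty$, and $u$ is the mild solution of \eqref{eq}. By standard parabolic theory \cite{Ev,He}, $u$ is nonnegative, belongs to $C([t_0,\infty);L^q(\Omega))$ and is continuous on $(t_0,\infty)\times\overline\Omega$. On each interval $[a,b]\subset(t_0,\infty)$ the right side of \eqref{eq} is bounded and $u\in H^1(a,b;L^2)\cap L^2(a,b;H^2\cap H_0^1)$. This justifies the energy identities below, which hold for almost every $t$.

Since $n\geq0$, we have $u(t)\leq e^{\lambda(t-s)}e^{(t-s)\Delta}u(s)$ for $t\geq s$. With \eqref{kernel} this gives, for $1\leq p\leq\infty$,
\begin{equation}\label{lin}
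\|u(t)\|_p\leq e^{\lambda(t-s)}\|u(s)\|_p,\qquad \|u(s+1)\|_\infty\leq e^{\lambda}\|u(s)\|_p .
\end{equation}
Likewise $u(t)\geq e^{-L(t-s)}e^{(t-s)\Delta}u(s)$ if $s>t_0$ and $L$ bounds $|\lambda-nu^{\rho-1}|$ on $[s,t]\times\Omega$. Taking $s$ near $t_0$, we see that $u>0$ in $(t_0,\infty)\times\Omega$ unless $u_0\equiv0$.

We call the solutions \emph{uniformly asymptotically bounded} if there is $R$, independent of $u_0$, such that $\|u(t)\|_\infty\leq R$ after a time that depends on $u_0$ only through a bound for $\|u_0\|_q$. By \eqref{lin}, every solution is then bounded for $t\geq t_0+1$, and for $t\geq t_0$ if $u_0$ is bounded.

\subsection{The logistic term}

The boundedness theorems use the nondegeneracy hypothesis of \cite{AMS}.

\begin{assN}
For some $\nu_0>0$ and some continuous, strictly increasing $\nu$ with $\nu(0)=0$, we have $n(t,x)\geq\nu(d(x,K(t)))$ when $K(t)\neq\emptyset$, and $n(t,x)\geq\nu_0$ when $K(t)=\emptyset$.
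\end{assN}

Distances to the empty set are taken to be $\infty$. Given $\delta>0$, assumption (N) then implies
\begin{equation}\label{beta}
n(t,x)\geq\beta:=\min\{\nu(\delta/3),\nu_0\}>0\qquad\text{whenever } d(x,K(t))\geq\delta/3 .
\end{equation}
We shall combine this with the inequality
\begin{equation}\label{abs}
As^2-\beta s^{\rho+1}\leq A(A/\beta)^{2/(\rho-1)},\qquad s\geq0,\quad A,\beta>0,
\end{equation}
which holds because the left side is negative when $s^{\rho-1}>A/\beta$. All our cutoffs are built from
\[
h(s)=\min\{1,\max\{0,s\}\},\qquad h(\infty)=1 .
\]

\section{Boundedness}\label{sec:bound}

\subsection{Boundedness for a small $K(t)$}

Let $K_\delta(t)=\{x\in\Omega:\ d(x,K(t))<\delta\}$.

\begin{theorem}\label{small}
Assume {\rm(N)}, and suppose that for some $\delta>0$
\begin{equation}\label{hypsmall}
\lambda<\liminf_{t\to\infty}\lambda_1(K_\delta(t)).
\end{equation}
Then the solutions of \eqref{eq} are uniformly asymptotically bounded.
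\end{theorem}

\begin{remark}
In \cite[Theorem 5.7]{AMS} one is given $\tau_0,\delta>0$ and smooth open sets $\Omega_\delta(t)\subset\Omega$ with $\lambda<\inf_t\lambda_1(\Omega_\delta(t))$. For $t\geq t_0+\tau_0$, the union $\bigcup_{|s-t|\leq\tau_0}K(s)$ must lie in $\Omega_\delta(t)$, at distance at least $\delta$ from its boundary. This gives $K_\delta(t)\subset\Omega_\delta(t)$, so \eqref{hypsmall} follows from \eqref{ray}. The same applies to \cite[Corollary 5.10]{AMS}, where $K(t)$ may touch $\partial\Omega$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{small}]
Choose $\mu>\max\{\lambda,0\}$ and $T\geq t_0+1$ such that $\lambda_1(K_\delta(t))\geq\mu$ for $t\geq T$. Fix $t\geq T$ and put
\[
\theta(x)=\frac\pi2\,h\Big(\frac{3\,d(x,K(t))}{\delta}-1\Big).
\]
The Lipschitz function $\cos\theta$ vanishes where $d(x,K(t))\geq2\delta/3$, so $u\cos\theta\in H^1_0(K_\delta(t))$. By \eqref{ray} and the Cauchy--Schwarz inequality,
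\[
\mu\int_\Omega u^2\cos^2\theta\leq\int_\Omega|\cos\theta\,\nabla u-u\sin\theta\,\nabla\theta|^2\leq\int_\Omega|\nabla u|^2+\int_\Omega u^2|\nabla\theta|^2 .
\]
Add $\mu\int_\Omega u^2\sin^2\theta$ to both sides. Since $\sin\theta$ and $\nabla\theta$ vanish almost everywhere on $\{\theta=0\}$, we get
\[
\mu\|u\|_2^2\leq\|\nabla u\|_2^2+A\int_{\{\theta>0\}}u^2,\qquad A=\mu+\Big(\frac{3\pi}{2\delta}\Big)^2 .
\]
On $\{\theta>0\}$ we have $n\geq\beta$, by \eqref{beta}. Multiplying \eqref{eq} by $u$ therefore gives
\begin{align*}
\frac12\frac{d}{dt}\|u\|_2^2&=\lambda\|u\|_2^2-\|\nabla u\|_2^2-\int_\Omega nu^{\rho+1}\\
&\leq-(\mu-\lambda)\|u\|_2^2+\int_{\{\theta>0\}}\big(Au^2-\beta u^{\rho+1}\big)\leq-(\mu-\lambda)\|u\|_2^2+C,
\end{align*}
with $C=|\Omega|A(A/\beta)^{2/(\rho-1)}$, by \eqref{abs}. Hence
\[
\|u(t)\|_2^2\leq e^{-2(\mu-\lambda)(t-T)}\|u(T)\|_2^2+\frac{C}{\mu-\lambda},\qquad t\geq T.
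\]
Finally, \eqref{lin} bounds $\|u(T)\|_2$ by a multiple of $\|u_0\|_q$, and $\|u(t+1)\|_\infty$ by $e^\lambda\|u(t)\|_2$.
\end{proof}

\begin{remark}
The cutoff is never differentiated in time, which is why the motion of $K(t)$ plays no part. For example, if every $K(t)$ is congruent to a fixed compact set $K_0$ and (N) holds, then solutions are bounded for all $\lambda<\lambda_0(K_0)$. In \cite[Remark 5.9]{AMS} this is obtained for continuous motions of bounded speed.
\end{remark}

\subsection{Boundedness when $K(t)$ jumps}

For jumps we use a weight that passes from $0$ to $1$ in finite time, and takes intermediate values only where the logistic term acts. The following lemma shows that this has a bounded cost. Put $k=(\rho+1)/(\rho-1)>1$.

\begin{lemma}\label{weight}
Let $t_0<a<b$, and let $\psi:[a,b]\times\overline\Omega\to[0,1]$ be Lipschitz with $|\psi_t|,|\nabla\psi|\leq L$. Suppose that $n\geq\beta>0$ almost everywhere on $\{0<\psi<1\}$. Then $w=\psi^ku$ satisfies
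\[
\frac12\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2\leq\lambda\|w\|_2^2+C\qquad\text{on }(a,b),
\]
where $C$ depends only on $\rho$, $L$, $\beta$ and $|\Omega|$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq} by $\psi^{2k}u$ and use $\nabla u\cdot\nabla(\psi^{2k}u)=|\nabla w|^2-u^2|\nabla\psi^k|^2$. Write $z=\psi^{k-1}u$. Since $(k-1)(\rho+1)=2k$, the result is
\[
\frac12\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2=\lambda\|w\|_2^2+\int_\Omega\Big[\big(k\psi\psi_t+k^2|\nabla\psi|^2\big)z^2-nz^{\rho+1}\Big].
\]
The derivatives of $\psi$ vanish almost everywhere on $\{\psi=0\}\cup\{\psi=1\}$, so the integrand is nonpositive there. Elsewhere it is bounded above by \eqref{abs}, with $A=kL+k^2L^2$.
\end{proof}

The next theorem contains \cite[Theorem 5.11 and Corollary 5.12]{AMS}.

\begin{theorem}\label{jump}
Assume {\rm(N)} and let $\lambda\in\R$. Suppose that there are $\tau_0,\delta,\Xi>0$ and an increasing sequence $t_j\to\infty$, with $t_{j+1}-t_j\leq\Xi$, such that the sets
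\[
K_j^-=\bigcup_{t_j-\tau_0<s<t_j}K(s),\qquad K_j^+=\bigcup_{t_j<s<t_j+\tau_0}K(s)
\]
satisfy $d(K_j^-,K_j^+)\geq\delta$ for all $j$. Then the solutions of \eqref{eq} are uniformly asymptotically bounded.
\end{theorem}

\begin{proof}
Discarding finitely many $t_j$, we may assume $t_j-\tau_0>t_0$ for all $j\geq1$. For $|t-t_j|\leq\tau_0$ let
\begin{equation}\label{psi}
\psi_j(t,x)=h\Big(\chi_j(x)+\frac{t-t_j}{\tau_0}\Big),\qquad \chi_j(x)=h\Big(\frac{3\,d(x,K_j^-)}{\delta}-1\Big).
\end{equation}
Suppose that $0<\psi_j(t,x)<1$. If $t<t_j$, then $\chi_j(x)>0$, so $d(x,K_j^-)>\delta/3$. If $t>t_j$, then $\chi_j(x)<1$, so $d(x,K_j^-)<2\delta/3$ and $d(x,K_j^+)>\delta/3$. In both cases $n(t,x)\geq\beta$ by \eqref{beta}.

Thus Lemma \ref{weight} applies, with $C$ independent of $j$ and $u_0$. Since $\psi_j\equiv0$ at time $t_j-\tau_0$ and $\psi_j\equiv1$ at time $t_j+\tau_0$, Gronwall's inequality gives
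\[
\|u(t_j+\tau_0)\|_2^2\leq\Lambda^2:=4C\tau_0e^{4|\lambda|\tau_0}.
\]
These times are at most $\Xi$ apart, so \eqref{lin} yields $\|u(t+1)\|_\infty\leq e^{|\lambda|(\Xi+1)}\Lambda$ for all $t\geq t_1+\tau_0$.
\end{proof}

\section{Unboundedness}\label{sec:unbound}

We now suppose that $K(t)$ contains a copy of a large set $E$, that each copy stays in place for a long time, and that consecutive copies overlap. Assumption (N) is not needed.

\begin{theorem}\label{grow}
Let $E\subset\R^N$ be bounded, open and connected, with $\lambda>\lambda_1(E)$. Let $\kappa>0$ and $0<\gamma<\lambda-\lambda_1(E)$. There is $\tau=\tau(E,\lambda,\kappa,\gamma)$ with the following property. Suppose that $t_0<t_1<t_2<\cdots$, that $E_i=T_i(E)$ for rigid motions $T_i$, and that for all $i\geq1$
\[
t_{i+1}-t_i\geq\tau,\qquad E_i\subset\bigcap_{t_i<s<t_{i+1}}K(s),\qquad |E_i\cap E_{i+1}|\geq\kappa .
\]
Then every solution of \eqref{eq} with $u_0\not\equiv0$ satisfies $\inf_{t\geq t_1}e^{-\gamma t}\|u(t)\|_\infty>0$. In particular $\|u(t)\|_\infty\to\infty$.
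\end{theorem}

In \cite[Theorem 6.1]{AMS} the sets are smooth and each $E_i\cap E_{i+1}$ contains a ball of radius $2r$. That result follows by taking $\kappa=|B(0,2r)|$. Connectedness is not written in its statement, but it is a hypothesis of \cite[Lemma 6.2]{AMS}, which the proof applies to each $E_i$.

\begin{proof}
Exhaust $E$ by smooth connected open sets, each relatively compact in the next. By \eqref{ray}, their first eigenvalues tend to $\lambda_1(E)$. So we can take two of them, $D\Subset G$, with
\[
\sigma:=\lambda-\lambda_1(D)>\gamma,\qquad |E\setminus D|<\kappa/4 .
\]
Let $\phi$ be the positive first Dirichlet eigenfunction of $D$, with $\max\phi=1$, extended by zero. Put $D_i=T_i(D)$, $G_i=T_i(G)$ and $\phi_i=\phi\circ T_i^{-1}$. Fix $\varepsilon>0$ such that $|E\cap\{\phi<\varepsilon\}|\leq\kappa/4$. Then $\phi_i$ and $\phi_{i+1}$ are both at least $\varepsilon$ on a set of measure at least $\kappa/2$, so
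\[
\int_\Omega\phi_i\phi_{i+1}\geq m:=\varepsilon^2\kappa/2 .
\]
Define
\[
c=\min_{x,y\in\overline D}p_G(1,x,y)>0,\qquad \tau=\max\Big\{1,\ \frac{1}{\sigma-\gamma}\log\frac1{cm}\Big\},\qquad M_i=\int_\Omega u(t_i)\phi_i>0 .
\]

In $(t_i,t_{i+1})\times G_i$ the function $u$ is a nonnegative solution of $u_t-\Delta u=\lambda u$. Compare it with the solution of the Dirichlet problem in $G_i$ that starts from $u(t_i)\phi_i\leq u(t_i)$. For $x\in D_i$ this gives
\[
u(t_i+1,x)\geq e^\lambda\int_{D_i}p_{G_i}(1,x,y)\,u(t_i,y)\phi_i(y)\,dy\geq ce^\lambda M_i\geq ce^\sigma M_i\,\phi_i(x).
\]
The function $e^{\sigma t}\phi_i$ solves the same equation in $D_i$ and vanishes on $\partial D_i$. A second comparison gives
\begin{equation}\label{low}
u(t)\geq cM_i\,e^{\sigma(t-t_i)}\phi_i,\qquad t_i+1\leq t\leq t_{i+1}.
\end{equation}
Take $t=t_{i+1}$ and integrate against $\phi_{i+1}$. By the choice of $\tau$,
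\[
M_{i+1}\geq cm\,e^{\sigma(t_{i+1}-t_i)}M_i\geq e^{\gamma(t_{i+1}-t_i)}M_i .
\]
Hence $M_i\geq e^{\gamma(t_i-t_1)}M_1$, and \eqref{low} shows that $\|u(t)\|_\infty\geq cM_1e^{\gamma(t-t_1)}$ on $[t_i+1,t_{i+1}]$. On $[t_i,t_i+1]$ we use \eqref{lin} to get $\|u(t)\|_\infty\geq e^{-\lambda}\|u(t_i+1)\|_\infty\geq e^{-\lambda}cM_1e^{\gamma(t-t_1)}$.
\end{proof}

The last example is not used in the proofs. It shows that neither Theorem \ref{grow} nor \cite[Theorem 6.1]{AMS} holds for disconnected sets, because the overlap may occur in one component and the growth in another.

\begin{example}[Disconnected sets]\label{ex}
In $\Omega=B(0,20)\subset\R^2$, let $B_i$ be the open disc of radius $4$ centred at $((-1)^i10,0)$, and let $E_i=B(0,1)\cup B_i$. Given any $\tau>0$, put $t_i=t_0+i\tau$. Let $K(t)=\overline{E_i}$ on $(t_i,t_{i+1})$ and $K(t)=\overline{E_0}\cup\overline{E_1}$ at all other times, and let $n=1$ outside $K(t)$. Take
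\[
\lambda_1(B(0,4))<\lambda<\lambda_1(B(0,3)).
\]
Then (N) holds, the sets $E_i$ are smooth and congruent, they all contain $B(0,1)$, and $\lambda>\lambda_1(E_0)$. Nevertheless every solution is bounded.

To see this, let $\eta(x)=h(3-|x|)$, so that $n=1$ where $0<\eta<1$. Since $\eta^ku\in H_0^1(B(0,3))$ and $\lambda<\lambda_1(B(0,3))$, Lemma \ref{weight} with $\psi=\eta$ bounds $\|\eta^ku(t)\|_2$ for $t\geq t_1$.

Next define $\psi_j$ by \eqref{psi}, with $B_{j-1}$ in place of $K_j^-$, $\delta=12$ and $\tau_0=\tau/2$. Where $0<(1-\eta)\psi_j<1$ we have $|x|>2$, and either $|x|<3$ or $0<\psi_j<1$. In both cases $n=1$ for $t\neq t_j$. So the lemma with $\psi=(1-\eta)\psi_j$ bounds $\|(1-\eta)^ku(t_j+\tau/2)\|_2$ uniformly in $j\geq1$. The lemma with $\psi=1-\eta$ extends this bound to the times in between. Since $\max\{\eta,1-\eta\}\geq1/2$, the solution is bounded in $L^2$, and hence in $L^\infty$ by \eqref{lin}.
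\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AAL} D. Aleja, I. Ant\'on, J. L\'opez-G\'omez, \emph{The weighted periodic-parabolic degenerate logistic equation}, arXiv:2110.14492.

\bibitem{All} J. Allwright, \emph{Reaction-diffusion problems on time-periodic domains}, arXiv:2210.11516.

\bibitem{AMS} J. M. Arrieta, M. Molina-Rodr\'iguez, L. A. Santos, \emph{Boundedness of solutions of nonautonomous degenerate logistic equations}, J. Dynam. Differential Equations 37 (2025). Statement numbers refer to arXiv:2310.07571.

\bibitem{APR} J. M. Arrieta, R. Pardo, A. Rodr\'iguez-Bernal, \emph{Asymptotic behavior of degenerate logistic equations}, J. Differential Equations 259 (2015), 6368--6398.

\bibitem{BP} P. Baras, M. Pierre, \emph{Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures}, Applicable Anal. 18 (1984), 111--149.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.

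\bibitem{CR} M. F. Cortez, A. Rodr\'iguez-Bernal, \emph{PDEs in moving time dependent domains}, arXiv:1403.0838.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{DT} D. Daners, C. Thornett, \emph{Periodic-parabolic eigenvalue problems with a large parameter and degeneration}, arXiv:1512.00485.

\bibitem{DZ} D. Daners, Z. Zeaiter, \emph{Logistic growth in seasonally changing environments}, arXiv:2406.03419.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DP} Y. Du, R. Peng, \emph{The periodic logistic equation with spatial and temporal degeneracies}, Trans. Amer. Math. Soc. 364 (2012), 6039--6070.

\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

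\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\end{thebibliography}

\end{document}
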